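# EXACT TAILS OF THE DISTRIBUTION OF THE DIFFUSION COEFFICIENT FOR CLASSICAL DIFFUSION WITH POTENTIAL RANDOM DRIFTS

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Both tails of the distribution of the diffusion coefficient $D$ are found rigorously for hopping in a two-dimensional sample with potential random drifts, at any strength $g$ of the disorder. The one-loop renormalization group predicts a lognormal tail, with the $s$-th cumulant growing with the exponent $gs(s-1)-2(s-1)$. Whenever this exponent is positive it proves to be exact, but for the cumulants of $1/D$: the lognormal tail belongs to slow samples. The tail of fast samples is a stretched exponential. The probability that $D\ge\delta$ is $\exp[-L\,\delta^{1/(z-2)+o(1)}]$, where $L$ is the sample size and $z$ is the dynamical exponent. This probability is attained by a single narrow channel crossing the sample.

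## 1 Introduction

Transport coefficients of mesoscopic samples do not self-average, and have to be described by their distributions. For disordered metals, the renormalization group (RG) predicts lognormal tails governed by high-gradient operators [1]. Lerner [2] found the same one-loop structure for a classical particle in a two-dimensional field of potential random drifts, and concluded that its diffusion coefficient also has a lognormal tail. The one-loop correction matters only when it exceeds the canonical dimension, which is where higher orders cannot be assumed small. He therefore proposed the classical model as the place to test whether the result survives them.

Much has since been learned about typical samples. The dynamical exponent obtained perturbatively [3,4] was predicted to freeze at strong disorder [5]. Biskup, Ding and Goswami [6] proved the resulting formula for exit times on the lattice. At weak disorder, Armstrong, Bou-Rabee and Kuusi [7] constructed the scaling limit. Rare samples have been treated in one dimension, where explicit formulae are available [5,8]. I know of no exact determination of either tail of $D$ in two dimensions.

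I will find both tails, without any expansion in the disorder, for the hopping model that realizes the potential drifts in ref. [2]. The lognormal tail exists and has exactly the one-loop parameters, but it describes anomalously *small* $D$. At large $D$ the probability falls off as a stretched exponential, with an exponent fixed by the dynamical exponent. This last law is the principal new result.

I begin with the predictions to be tested.

## 2 Lognormal tails in the one-loop theory

The particle has bare diffusion coefficient $D_0$ and moves in a Gaussian drift field with correlator $\gamma\,q_\alpha q_\beta/q^2$. The drift is thus ${\bf v}=D_0\nabla\phi$, where $\phi$ is logarithmically correlated. The dimensionless coupling is $g=\gamma/4\pi D_0^2$. I set $D_0$ and the microscopic length equal to one.

The one-loop result of ref. [2] for the high cumulants in a sample of size $L$ is

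$$\langle\!\langle(\delta D)^s\rangle\!\rangle\propto L^{\alpha_s},\qquad \alpha_s=gs(s-1)-2(s-1).\tag{1}$$

These are the moments of the lognormal tail

$$f(X)\propto\frac{L^2}{X}\exp\Big[-\frac1{4u}\ln^2\big(XL^2e^{u}\big)\Big],\qquad u=g\ln L .\tag{2}$$

The sign of $u$ inside the logarithm is the one required by Eq. (1); ref. [2] prints the opposite sign.

The typical time needed to travel a distance $L$ is $L^{z+o(1)}$, where [5,6]

$$z=\begin{cases}2+g,& g\le2,\\ 2\sqrt{2g},& g\ge2.\end{cases}\tag{3}$$

The typical diffusion coefficient is therefore expected to be $L^{2-z}$.

In one dimension, Castillo and Le Doussal [5] argued that long passage times have a power-law tail which crosses over to a lognormal one. The same shape is known for the partition function in a logarithmic potential [9]. For periodic one-dimensional potentials with power-law correlations, Dean *et al.* [8] found a lognormal tail at small $D$. These works anticipate the shape of the slow tail obtained below.

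## 3 Classical diffusion with potential random drifts

### 3.1 THE HOPPING MODEL AND THE RESULTS

Let $L$ be a power of two, and let $\phi$ be the centred Gaussian field on the $L\times L$ torus with

$$\langle\phi_x\phi_y\rangle=g+\frac{4\pi g}{L^2}\sum_{q\ne0}\frac{e^{iq\cdot(x-y)}}{\lambda_q}=2g\ln\frac{L}{1+|x-y|}+O(1).\tag{4}$$

Here $\lambda_q=4-2\cos q_1-2\cos q_2$. The first term describes a random constant, which does not affect the motion. The rate of hopping from $x$ to a neighbouring site $y$ is

$$W_{yx}=\exp[(\phi_y-\phi_x)/2].\tag{5}$$

Repeat the sample periodically, and define its diffusion coefficient as $D=\lim_{t\to\infty}\overline{x_1^2(t)}/2t$. The bond $b=\{x,y\}$ has conductance $\sigma_b=e^{(\phi_x+\phi_y)/2}$, and the Einstein relation reads

$$D=\frac{L^2G}{M},\qquad M=\sum_xe^{\phi_x},\qquad G=\min_U\sum_b\sigma_b(\nabla_bU)^2 .\tag{6}$$

The sums run over one period, and $U-x_1/L$ is required to be periodic. Indeed, for the minimizer, $LU$ is a martingale along the walk. It stays within a bounded distance of $x_1$, and its variance grows at the mean rate $2L^2G/M$. The trial function $U=x_1/L$ shows that $D\le1$.

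I will use two standard bounds on $G$. If $\theta$ is a divergence-free flow with unit flux around the torus in the direction $x_1$, then $\sum_b\theta_b\nabla_bU=1$. The Cauchy–Schwarz inequality gives

$$1/G\le\sum_b\theta_b^2/\sigma_b .\tag{7}$$

If $\rho_b\ge0$ and every path from the line $x_1=0$ to the line $x_1=L$ has $\sum\rho_b\ge d$, then

$$G\le d^{-2}\sum_b\sigma_b\rho_b^2 .\tag{8}$$

To see this, take for $U$ the $\rho$-distance from the first line, divided by $d$ and truncated at 1.

Put $\Lambda(t)=(\ln t\,\ln\ln t)^{1/2}$ for $t\ge16$, and $\Lambda(t)=\Lambda(16)$ for smaller $t$. Note that $e^{\Lambda(t)}=t^{o(1)}$. Below, $C$ and $c$ are positive constants that may change from line to line. They depend on $g$ and on other fixed parameters, but never on the lengths.

**Theorem 1 (fast samples).** *For any $g>0$ and $\delta_1<1$ there is a constant $C$ such that, whenever $L^{2-z}e^{C\Lambda(L)}\le\delta\le\delta_1$,*

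$$e^{-C\Lambda(1/\delta)}\le\frac{-\ln P(D\ge\delta)}{L\,\delta^{1/(z-2)}}\le e^{C\Lambda(1/\delta)} .\tag{9}$$

**Theorem 2 (slow samples).** *For any $g>0$ and $a_0>z-2$, uniformly in $a\ge a_0$ as $L\to\infty$,*

$$\ln P(D\le L^{-a})=-(1+o(1))\,I(a)\ln L,\tag{10}$$

*where*

$$I(a)=\begin{cases}\dfrac2g\,(a-g),& a\le2,\\[2mm] \dfrac{(a+2)^2}{4g}-2,& a\ge2.\end{cases}\tag{11}$$

The first line of Eq. (11) occurs only for $g<2$.

### 3.2 KNOWN RESULTS USED IN THE PROOFS

**(a) Typical resistances** (Theorem 1.4 of ref. [6]). Let $\phi^\infty$ be the field on $\mathbb Z^2$ that vanishes at the origin and whose increments have spectral density $4\pi g/\lambda_q$. Let $R$ be the resistance between two given sites of the box $[-\ell,\ell]^2$, using only the bonds inside it. For every $g>0$ and $t\ge0$,

$$P\big(R\ge Ce^{Ct\sqrt{\ln\ell}}\big)\le Ce^{-t^2}\ln\ell .\tag{12}$$

**(b) Logarithmically correlated fields.** Let $X$ be a centred Gaussian field on an $n\times n$ grid with covariance $2g\ln[n/(1+|x-y|)]+O(1)$. Kahane's moment theorem and convexity inequality [10] give

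$$\Big\langle\Big(\sum_xe^{\beta X_x}\Big)^p\Big\rangle\le Cn^{(2+g\beta^2)p}\qquad\text{if } g\beta^2<2,\quad 0<p<\frac2{g\beta^2}.\tag{13}$$

This also holds on a torus, which can be cut into four squares. Moreover, $\langle\max X\rangle=2\sqrt{2g}\ln n+O(\ln\ln n)$ on the grid [11].

**(c) Gaussian concentration** [12]. Let the Gaussian variables $X_i$ have variances at most $V$, and suppose that $|H(X)-H(X')|\le\max_i|X_i-X_i'|$. Then $H$ exceeds its mean by $y$ with probability at most $e^{-y^2/2V}$. The same holds for downward deviations, and with the median in place of the mean.

**(d) The Gaussian correlation inequality** [13]. For a centred Gaussian vector, the probability of an intersection of symmetric convex events is at least the product of their probabilities.

**(e) The local lemma** [14]. Let events $E_i$ have probabilities at most $p_i<1/2$. Suppose each is independent of the family of all the others except its neighbours, and that $\prod(1-2p_j)\ge1/2$ over the neighbours of each event. Then none of them occurs with probability at least $\prod_i(1-2p_i)$.

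### 3.3 SEPARATION OF SCALES

Let $\ell$ be a power of two with $n=L/\ell\ge16$. I split $\phi$ into a fine and a coarse part using a polynomial of the Laplacian, following the idea of ref. [15]. Define

$$F(\lambda)=\Big[\frac{\sin(\ell\vartheta/2)}{\ell\sin(\vartheta/2)}\Big]^4,\qquad\lambda=8\sin^2(\vartheta/2).\tag{14}$$

This is a polynomial in $\lambda$ of degree $2\ell-2$, with $F(0)=1$ and $F'(0)=-(\ell^2-1)/12$. On $0\le\lambda\le8$ it satisfies

$$0\le F\le\min\{1,\,64(\ell^2\lambda)^{-2}\},\qquad 1-F\le C\ell^2\lambda .$$

Write $\phi=\psi+\chi$ with independent terms. The fine field $\psi$ has spectral density $4\pi g(1-F)/\lambda$ at all $q$, including $q=0$. The coarse field $\chi$ has density $4\pi gF/\lambda$ at $q\ne0$, and carries the rest of the constant mode. The variance of that remainder, $g-\pi g(\ell^2-1)/3L^2$, is positive.

Since $(1-F)/\lambda$ is a polynomial, the covariance of $\psi$ vanishes beyond the distance $2\ell$ and does not depend on $L$. Splitting the momentum integral at $|q|=1/\ell$ gives $\langle\psi_x^2\rangle=2g\ln\ell+O(1)$.

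The coarse field is smooth. For any function $J$ on the bonds,

$$\operatorname{Var}\sum_bJ_b\nabla_b\chi\le4\pi g\sum_{\alpha=1,2}\big(J_\alpha,F(-\Delta)J_\alpha\big)\le\frac C{\ell^2}\sum_{|b-b'|\le2\ell}|J_b||J_{b'}| .\tag{15}$$

The first step uses $\sum_\alpha|e^{iq_\alpha}-1|^2=\lambda_q$. The second holds because the kernel of $F(-\Delta)$ has range $2\ell$ and is bounded by $L^{-2}\sum_qF(\lambda_q)\le C\ell^{-2}$. In particular, $\operatorname{Var}(\chi_x-\chi_y)\le C|x-y|^2/\ell^2$. Combining this with Eq. (4) and the variance of $\psi$ gives

$$\begin{aligned}\langle\psi_x\psi_y\rangle&=2g\ln\frac\ell{1+|x-y|}+O(1)\qquad(|x-y|\le2\ell),\\ \langle\chi_x\chi_y\rangle&=2g\ln\frac L{\ell+|x-y|}+O(1).\end{aligned}\tag{16}$$

Divide the torus into $n^2$ blocks $B=x_B+[0,\ell)^2$, and let $\hat B=x_B+[-4\ell,5\ell]^2$ be the enlarged block. A bond lies in at most 100 enlarged blocks. Call two blocks neighbours if their row and column indices both differ by at most 11. The field $\psi$ on $\hat B$ is independent of its values on all the non-neighbouring enlarged blocks.

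Let $\omega_B=\max_{x,y\in\hat B}(\chi_x-\chi_y)$. The bound on the increments of $\chi$ and Dudley's entropy bound [12] give $\langle\omega_B\rangle\le C$. For a set $S$ of blocks, $\sum_{B\in S}\omega_B$ is a maximum of Gaussian variables, each a sum of $|S|$ increments. Write each increment as a sum along a path in its enlarged block. Eq. (15) then bounds the variance by $C|S|$, and (c) gives

$$P\Big(\sum_{B\in S}\omega_B>(C+y)|S|\Big)\le e^{-cy^2|S|}.\tag{17}$$

### 3.4 A SINGLE BLOCK

Using the fine field alone, I attach three quantities to each block:

- $r_B$ is the resistance inside $\hat B$ between $x_B$ and $x_B+(\ell,0)$;
- $\kappa_B$ is the least energy $\sum_b\sigma_b[\psi](\nabla_bf)^2$ of a function that equals 1 on $B$ and vanishes on the boundary of $\hat B$ and outside it, the minimizer being denoted by $f_B$;
- $m_B=\sum_{x\in B}e^{\psi_x}$.

Put $Y_B=\max\{\ln r_B,\ \ln\kappa_B,\ |\ln m_B-z\ln\ell|\}$ and $\Lambda=\Lambda(\ell)$. I will show that, for $\ell\ge\ell_0(g)$ and $y\ge0$,

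$$P(Y_B>C_0\Lambda+y)\le4\exp(-cy^2/\ln\ell).\tag{18}$$

Each of the three logarithms changes by at most $\max|\psi-\psi'|$ when $\psi$ is replaced by $\psi'$. By (c), it is enough to estimate their medians to within $C\Lambda$.

*Resistance.* The same splitting on the infinite lattice gives $\phi^\infty_x=\psi_x-\psi_0+\chi'_x$. Here $\chi'_0=0$, and the increments of $\chi'$ obey Eq. (15). Hence $|\phi^\infty-\psi|\le\Lambda$ throughout $[-\ell,\ell]^2$ with probability $1-o(1)$.

Take $t=2(\ln\ln\ell)^{1/2}$ in Eq. (12). With probability $1-o(1)$, the box $x+[-\ell,\ell]^2$ then carries a unit flow of energy at most $e^{C\Lambda}$ from $x$ to the midpoint of a given side. This holds both for $\psi$ and for $-\psi$, and it bounds the median of $\ln r_B$.

*Cutoff function.* Here I use planar duality, as in ref. [6]. Divide the boundary of the square $x_B+[-2\ell,3\ell]^2$ into 20 segments of length $\ell$. Join the ends of each segment by such a flow for the field $-\psi$. The sum $\theta$ of these flows is divergence-free, and its energy is at most $e^{C\Lambda}$ with probability $1-o(1)$.

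Shift $\theta$ by $(\frac12,\frac12)$ onto the dual lattice. It becomes the rotated gradient of a finitely supported function $f$. Each of the 20 flows differs from the unit flow along its segment by a circulation inside its own box. So, outside these boxes, $f$ is the indicator of the shifted square. In particular, $f$ is admissible in the definition of $\kappa_B$.

We have $|\nabla_bf|=|\theta_{b'}|$, where $b\mapsto b'$ is one-to-one and $b'$ shares a site with $b$. Also

$$\sigma_b[\psi]\le\frac{e^{\max|\nabla\psi|}}{\sigma_{b'}[-\psi]} .$$

There are $O(\ell^2)$ gradients in $\hat B$, each of bounded variance, so $\max|\nabla\psi|\le\Lambda$ with probability $1-o(1)$. Thus $\kappa_B\le e^{C\Lambda}$ with probability $1-o(1)$.

*Weight.* For $\beta=\min\{1,\sqrt{2/g}\}$ we have $m_B^\beta\le\sum_{x\in B}e^{\beta\psi_x}$. The mean of the right side is at most $C\ell^{z\beta}$, which bounds the median of $\ln m_B$ from above.

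For $g<2$, we have $\langle m_B\rangle\ge c\ell^z$. Eq. (13) with some $p>1$ and the Paley–Zygmund inequality give $P(m_B\ge c\ell^z)\ge c$. For $g\ge2$, we have $\ln m_B\ge\max_B\psi$, whose mean is $z\ln\ell+O(\ln\ln\ell)$. In both cases (c) shows that the median is at least $z\ln\ell-C\sqrt{\ln\ell}$. This proves Eq. (18).

### 3.5 FAST SAMPLES: THE UPPER BOUND

A block of size $\ell$ has a diffusion coefficient of about $\ell^{2-z}$. The whole sample can be much faster than this only if an entire chain of blocks crossing it is mostly atypical. Precisely, I will show that for $\ell\ge\ell_0$

$$P\big(D\ge\ell^{2-z}e^{C\Lambda(\ell)}\big)\le e^{-L/\ell}.\tag{19}$$

Call a block good if $Y_B\le C_1\Lambda$ and $\omega_B\le K$. Suppose that at least half of $n$ given blocks are bad. Then either $n/4$ of them violate the first condition, or their oscillations add up to more than $Kn/4$.

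Any $n/4$ blocks include $cn$ mutually non-neighbouring ones. By Eqs. (17) and (18), the probability of the two alternatives is therefore at most

$$2^n\big[4e^{-c(C_1-C_0)^2}\big]^{cn}+e^{-c(K/4-C)^2n}.$$

There are at most $n4^n$ self-avoiding chains of $n$ adjacent blocks that start in the first column. Choose $C_1$ and $K$ large. Then, except with probability $e^{-n}$, every such chain contains at least $n/2$ good blocks. This is the counting argument of first-passage percolation [16].

On this event put

$$\rho_b=\sum_{B\ \rm good}|\nabla_bf_B| .$$

The blocks visited by a crossing path include one of the above chains. For each good block that the path visits, $f_B$ takes both the values 1 and 0 along the path. So Eq. (8) applies with $d=n/2$.

The energy of $f_B$ in the full field is controlled by the weight of the same block. For a good block,

$$\sum_b\sigma_b(\nabla_bf_B)^2\le e^{\max_{\hat B}\chi}\kappa_B\le e^{K+2C_1\Lambda}\,\ell^{-z}\sum_{x\in B}e^{\phi_x}.\tag{20}$$

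The value of the coarse field has dropped out of this comparison, and only its oscillation remains. Summing over the good blocks gives

$$G\le(2/n)^2\cdot100\,e^{K+2C_1\Lambda}\,\ell^{-z}M .$$

By Eq. (6), $D\le400\,e^{K+2C_1\Lambda}\ell^{2-z}$. This proves Eq. (19).

### 3.6 FAST SAMPLES: THE CHANNEL

I now construct a channel of width $\ell$ along which the coarse field is flat, and which holds most of the equilibrium weight. It costs only a constant factor in probability per block, and gives, for $\ell\ge\ell_0$,

$$P\big(D\ge\ell^{2-z}e^{-C\Lambda(\ell)}\big)\ge e^{-CL/\ell}.\tag{21}$$

Label the blocks by their corners $x_{jk}=(j\ell,k\ell)$, with $0\le j<n$ and $-n/2\le k<n/2$. Put $t_k=(1+|k|)^{1/4}$.

*The fine field.* Require that $Y_{jk}\le C_2\Lambda+t_k$ for all $j$ and $k$. For large $C_2$, Eq. (18) shows that a single condition fails with probability at most

$$p_k=4(\ln\ell)^{-3}\exp(-ct_k^2/\ln\ell).$$

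Here $\sum_kp_k\le C/\ln\ell$. After increasing $\ell_0$, (e) shows that all the conditions hold with probability at least $\prod_k(1-2p_k)^n\ge e^{-n}$.

*The coarse field.* Fix $0<\epsilon\le1$ and require that

$$\omega_{jk}\le C_3t_k,\qquad|\chi(x_{jk})-\chi(x_{j0})|\le C_3t_k,\tag{22}$$

$$|\chi(x_{j0})-\chi(x_{j-2^i,\,0})|\le\epsilon2^{-i}\qquad(0<j<n),\tag{23}$$

where $2^i$ is the largest power of two dividing $j$. All these events are symmetric and convex.

By Eq. (16), the difference in Eq. (22) has variance at most $C\ln(2+|k|)\le Ct_k$. Together with Eq. (17), this shows that for large $C_3$ each condition (22) fails with probability at most $\frac12e^{-t_k}$.

The difference in Eq. (23) has standard deviation at most $C2^i$. That condition therefore holds with probability at least $c\,\epsilon4^{-i}$, and at most $n2^{-i}$ values of $j$ have a given $i$. By (d), all the conditions hold together with probability at least $e^{-Cn}$.

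Removing the binary digits of $j$ one at a time gives $|\chi(x_{j0})-\chi_0|\le2\epsilon$. Hence

$$|\chi_x-\chi_0|\le2\epsilon+2C_3t_k\qquad(x\in\hat B_{jk}).$$

Since $\psi$ and $\chi$ are independent, the fine and the coarse conditions hold simultaneously with probability at least $e^{-Cn}$.

*The profile of the channel.* For $|x_2|\le L/2$ let

$$h_x=-A\big[(1+|x_2|/\ell)^{1/4}-1\big],\qquad A=4C_3+4 .\tag{24}$$

Consider the field $\phi'=\phi+h-\chi_0$ when all the above conditions hold. On $B_{jk}$ we have $h\le A-At_k/2$. The weight of this block is therefore at most $C\ell^ze^{C_2\Lambda-t_k}$, and

$$M[\phi']\le Cn\,\ell^ze^{C_2\Lambda}.$$

On the enlarged blocks of the row $k=0$ we have $\phi'\ge\psi-C$. Add the $n$ flows that define $r_B$ in this row. Their sum is admissible in Eq. (7), and gives

$$1/G[\phi']\le Cn\,e^{C_2\Lambda}.$$

A constant added to the field does not change $D$, so $D[\phi+h]\ge c\,\ell^{2-z}e^{-2C_2\Lambda}$.

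It remains to remove the shift. We may subtract from $h$ its spatial mean. Its Cameron–Martin norm is then

$$\|h\|^2=\frac1{4\pi g}\sum_b(\nabla_bh)^2\le\frac{CL}{\ell^2}\sum_{y\ge0}(1+y/\ell)^{-3/2}\le Cn .$$

The density of the law of $\phi+h$ relative to that of $\phi$ has second moment $e^{\|h\|^2}$. The Cauchy–Schwarz inequality gives

$$P(D[\phi]\ge\delta)\ge e^{-\|h\|^2}P(D[\phi+h]\ge\delta)^2 .$$

This proves Eq. (21).

The construction also reaches values of $D$ close to 1. Take $\ell=1$, so that $\psi=0$, and leave $A$ free. Keep only Eq. (23) and the second condition in Eq. (22). The straight flow along $x_2=0$ gives $1/G[\phi']\le Le^{2\epsilon}$, while

$$M[\phi']\le Le^{2\epsilon}\Big[1+\sum_{k\ne0}e^{C_3t_k-A(t_k-1)}\Big].$$

For small $\epsilon$ and large $A$ this gives $D\ge\delta_1$. Hence

$$P(D\ge\delta_1)\ge e^{-CL}.\tag{25}$$

Theorem 1 now follows. Let $\delta$ be smaller than a suitable constant $\delta_0$. Choose powers of two $\ell_\pm$ within a factor 2 of $\delta^{-1/(z-2)}e^{\pm C'\Lambda(1/\delta)}$. For large $C'$,

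$$\ell_+^{2-z}e^{C\Lambda(\ell_+)}\le\delta\le\ell_-^{2-z}e^{-C\Lambda(\ell_-)} .$$

The lower limit on $\delta$ in the theorem ensures that $\ell_+\le L/16$. Eq. (19) at $\ell_+$ and Eq. (21) at $\ell_-$ then give Eq. (9). For $\delta_0\le\delta\le\delta_1$, use Eq. (25), the result at $\delta_0$, and monotonicity in $\delta$.

### 3.7 SLOW SAMPLES

Write $1/D=\mu/G$, where $\mu=M/L^2$. I first show that large deviations of $G$ are too rare to compete with those of $\mu$. For any $\epsilon,K>0$ and all sufficiently large $L$,

$$P(|\ln G|>y)\le\exp(-Ky^2/\ln L)\qquad\text{for all } y\ge\epsilon\ln L .\tag{26}$$

This time keep the number of blocks fixed. Apply Eq. (7) to the flows of any one row. Apply Eq. (8), with $d=1$, to the sum of $|\nabla f_B|$ over any one column. The results are

$$-\ln G\le\ln(100n)+\max|\chi|+\max_{\rm row}Y_B,$$

$$\ln G\le\ln(100n)+\max|\chi|+\max_{\rm column}Y_B .$$

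Taking every sixteenth row gives $n/16$ independent rows, and likewise for columns. For large $L$ we have $\ln(100n)+C_0\Lambda\le y/3$. Eqs. (16)–(18) then yield

$$P(|\ln G|>y)\le C_ne^{-c_ny^2}+2\big[4n\,e^{-cy^2/\ln L}\big]^{n/16},$$

where $c$ does not depend on $n$. Choosing first $n$ and then $L$ large proves Eq. (26).

*Upper bound on the tail of $\mu$.* For $0<\beta\le1$ we have $M\le(\sum_xe^{\beta\phi_x})^{1/\beta}$. Apply Eq. (13) with $p=s/\beta$, and let $\beta$ increase to $\min\{1,\sqrt{2/g},\,2/(gs)\}$. This gives $\langle\mu^s\rangle\le L^{\zeta(s)+o(1)}$ for $s>0$, where

$$\zeta(s)=\begin{cases}(z-2)s,& s\le s_c,\\ gs^2-2s+2,& s\ge s_c,\end{cases}\qquad s_c=\max\{2/g,\sqrt{2/g}\}.\tag{27}$$

Use Markov's inequality with $s=2/g$ if $a\le2$, and with $s=(a+2)/2g$ otherwise. The result is $P(\mu\ge L^a)\le L^{-I(a)+o(1)}$.

*Lower bound on the tail of $\mu$.* For a field $X$ as in (b), and any $\nu>2\sqrt{2g}$,

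$$P(\max X\ge\nu\ln n)\ge n^{2-\nu^2/4g-o(1)}.\tag{28}$$

To prove this, let $N$ count the sites where $X\ge\nu\ln n$, and put $p_*=\nu^2/8g>1$. Then $\langle N\rangle=n^{2-2p_*+o(1)}$. With $\beta=4/\nu$ we have $N\le n^{-4}\sum_xe^{\beta X_x}$. Eq. (13) therefore gives $\langle N^p\rangle\le Cn^{p(2/p_*-2)}$ for $1<p<p_*$. By Hölder's inequality,

$$P(N>0)\ge\big(\langle N\rangle^p/\langle N^p\rangle\big)^{1/(p-1)} .$$

Letting $p$ increase to $p_*$ gives Eq. (28).

For $a\ge2$, apply Eq. (28) to $X=\phi$ with $\nu=a+2$. This gives $P(\mu\ge L^a)\ge L^{-I(a)-o(1)}$.

For $g<a<2$, take $n=L^{\tau+o(1)}$ with $\tau=(a-g)/(2-g)$. Apply Eq. (28) with $\nu=4$ to the values of $\chi$ at the block corners, as Eq. (16) permits. Select the block where this value is largest.

The fine field is independent of this selection, so the block has $m_B\ge\ell^{z-o(1)}$ with conditional probability at least $1/2$. By Eq. (17), all the $\omega_B$ are below $(\ln L)^{2/3}$, except with a probability smaller than any power of $L$. Hence

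$$M\ge n^4\ell^{2+g}L^{-o(1)}=L^{2+a-o(1)}$$

with probability at least $L^{-\tau(4/g-2)-o(1)}=L^{-I(a)-o(1)}$.

Since $I$ is continuous and the tail is monotone, $P(\mu\ge L^a)=L^{-I(a)+o(1)}$ uniformly on compact subsets of $a>z-2$. For large $a$, use

$$L^{-2}e^{\phi_0}\le\mu\le e^{\max\phi}$$

and the Gaussian tail at a single site. These give $-\ln P(\mu\ge L^a)=[1+O(1/a)+o(1)]\,I(a)\ln L$, uniformly in $a$. Thus Eq. (10) holds with $1/\mu$ in place of $D$.

Finally, take $y=\epsilon a\ln L$ in Eq. (26). The probability that $|\ln G|$ exceeds this value is at most $L^{-K\epsilon^2a^2}$. For large $K$ it is negligible, because $I(a)\le Ca^2$ for $a\ge a_0$. Letting $\epsilon\to0$ proves Theorem 2.

## 4 Comparison of the exact and the one-loop results

Consider first the slow samples. Integrating the tail (10), which is uniform in $a$, gives for every real $s>0$

$$\langle D^{-s}\rangle=L^{\zeta(s)+o(1)},\tag{29}$$

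since $\zeta(s)=\sup_{a>z-2}[as-I(a)]$. In particular, $\langle1/D\rangle=L^{g+o(1)}$ at every $g$.

The ratio $\zeta(s)/s$ is constant up to $s_c$ and strictly increasing beyond it. For an integer $s>s_c$, the $s$-th moment therefore dominates every product of lower moments in the $s$-th cumulant. For integers $s\ge2$, the condition $s>s_c$ is equivalent to $\alpha_s>0$. Consequently,

$$\frac{\langle\!\langle(1/D)^s\rangle\!\rangle}{\langle1/D\rangle^s}=L^{\,gs(s-1)-2(s-1)+o(1)}\qquad\text{whenever }\alpha_s>0 .\tag{30}$$

This is the exponent of Eq. (1). It has no corrections in $g$, even in the frozen phase $g>2$.

The tail agrees as well. Put $X=D^{-1}/\langle D^{-1}\rangle=L^{a-g+o(1)}$. The second line of Eq. (11) then reproduces Eq. (2) to logarithmic accuracy. For $g<2$, this lognormal tail begins only at $D\approx L^{-2}$. Between there and the typical value, the cumulative probability is the power law $(DL^g)^{2/g}$.

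For $D$ itself the outcome is different. In terms of the ratio $x=\delta L^{z-2}$ to the typical value, Eq. (9) reads

$$P\big(D\ge xL^{2-z}\big)=\exp\big[-x^{1/(z-2)}e^{O(\Lambda(L))}\big].\tag{31}$$

At weak disorder the exponent of $x$ is $1/g$. The moments are, uniformly in $1\le s\le L$,

$$\langle D^s\rangle^{1/s}=(s/L)^{z-2}\,e^{O(\Lambda(L))}.\tag{32}$$

The lower bound follows from Eq. (21), with $n$ an admissible value comparable to $s$. For the upper bound, use Eq. (19) and $D\le1$, with $n\ge(z-2)s\ln L$ and $n$ of the order of $s\ln L$. If this $n$ exceeds $L/\ell_0$, the bound $D\le1$ alone is enough.

Thus the high moments of $D$ grow with their order like $(s!)^{z-2}$, to the accuracy of Eq. (32), and not like $e^{us^2}$. For fixed $s$,

$$|\langle\!\langle D^s\rangle\!\rangle|\le\langle D\rangle^sL^{o(1)} .$$

No normalized cumulant of $D$ grows as a power of the size, at any strength of the disorder.

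In ref. [2] the high-gradient operators originate from short-range disorder in the local diffusion coefficient. Adding such disorder to the hopping model does not change the above exponents. Multiply both rates across each bond by a factor $\xi_b>0$, these factors being identically distributed and independent of each other and of $\phi$. Call the new diffusion coefficient $D_\xi$.

Let $w_b=\sigma_b(\nabla_bU)^2/G$ be the share of the dissipation on the bond $b$ in the original sample, so that $\sum_bw_b=1$. Use the original potential in Eq. (6) and the original current in Eq. (7). This gives

$$D_\xi\le D\sum_bw_b\xi_b,\qquad D_\xi^{-1}\le D^{-1}\sum_bw_b\xi_b^{-1}.$$

Average over $\xi$ and apply Jensen's inequality. For all $L$ and $s\ge1$,

$$\langle\xi^{-1}\rangle^{-s}\le\frac{\langle D_\xi^s\rangle}{\langle D^s\rangle}\le\langle\xi^s\rangle,\qquad\langle\xi\rangle^{-s}\le\frac{\langle D_\xi^{-s}\rangle}{\langle D^{-s}\rangle}\le\langle\xi^{-s}\rangle .\tag{33}$$

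Provided the moments of $\xi$ are finite, the added disorder changes each of these moments by a factor that stays bounded as the sample grows.

## 5 Discussion

The two tails of the diffusion coefficient have different origins. A single deep well is enough to make a sample slow. The well changes the equilibrium weight, while the conductance stays within subpolynomial bounds. The statistics is then Gaussian in the depth of the well, which explains why the lognormal law and the exponent (30) have no corrections in $g$.

A fast sample requires an atypical chain of blocks running across it. The logarithm of its probability is proportional to the length of the sample, not to its area. A channel of width $\ell$ gives $D\approx\ell^{2-z}$ at the cost $L/\ell$, and Eq. (19) shows that no other fluctuation does better, to the stated accuracy.

The scope of these results has three limits. They concern the measurable diffusion coefficient of a model with detailed balance. I have not computed the higher-loop dimensions of the individual operators of ref. [2], nor treated fluctuations of the local diffusion coefficient that break detailed balance. The central range $|\ln(DL^{z-2})|\lesssim\Lambda(L)$ is also left unresolved, the accuracy being set by the estimate (12).

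Nothing is proved here about the quantum problem. The classical test proposed in ref. [2] does show that a one-loop lognormal tail can have exactly the right parameters while lying on the opposite side of the distribution.
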